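\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{lemmaA}{Lemma}[section]
\newtheorem{theoremA}[lemmaA]{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The Penrose inequality for static black holes without nonnegative energy density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp Penrose inequality, with rigidity, for static asymptotically flat black holes that satisfy the strong energy condition. The dimension and the number of horizons are arbitrary, no symmetry is assumed, and the scalar curvature may be negative. This proves the static conjecture of Yang, Li, and Cai for such matter. Under the null energy condition alone, we obtain the same inequality up to an explicit error term. A sharp bound on the area of photon spheres follows.
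\end{abstract}
\maketitle

The Riemannian Penrose inequality \cite{HI, Bray, BL} assumes nonnegative energy density. Yang, Li, and Cai \cite{YLC} conjectured that for a static black hole the null energy condition is enough, and they proved this in spherical symmetry. An anti-de Sitter version was proposed by Xiao and Yang \cite{XY}. This paper treats the asymptotically flat problem without symmetry.

Our terminology is fixed in Appendix~\ref{app:static}. A static black hole $(M^n,g,V)$ describes the spacetime $-V^2dt^2+g$, and its horizon is $\partial M=V^{-1}(0)$. We denote its mass by $m$ and the area of the unit $(n-1)$-sphere by $\omega$, and we set
\[
 r_h=\Big(\frac{|\partial M|}{\omega}\Big)^{\frac1{n-1}},\qquad
 m_-=\frac1{(n-2)\omega}\int_M(\Delta V)_- ,
\]
where $x_\pm=\max\{\pm x,0\}$. Thus $m_-$ is the negative part of the Komar mass of the matter. The strong energy condition is equivalent to the null energy condition together with $m_-=0$.

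\begin{theorem}\label{thm:penrose}
Let $n\ge3$, and let $(M^n,g,V)$ be an asymptotically flat static black hole, with possibly disconnected horizon. If the null energy condition holds, then
\[
 m+m_-\ge \tfrac12\, r_h^{\,n-2}.
\]
In particular, the strong energy condition implies the Penrose inequality $m\ge\frac12 r_h^{\,n-2}$.
\end{theorem}

The strong energy condition places no sign on the scalar curvature of $g$, so the theorem does not follow from the Riemannian Penrose inequality. For example, it applies to scalar fields with an arbitrary nonpositive potential; see Section~\ref{sec:matter}.

\begin{theorem}\label{thm:rigidity}
Let $n\ge 3$, and let $(M^n,g,V)$ be an asymptotically flat static black hole that satisfies the strong energy condition. Then $m=\frac12 r_h^{\,n-2}$ if and only if $(M,g,V)$ is the Schwarzschild exterior of mass $m$.
\end{theorem}

The closest earlier result is that of Agostiniani, Mazzieri, and Oronzio \cite{AMO}. They proved both theorems when $V$ is harmonic and the horizon is connected. Harmonicity means that the matter has zero Komar density, and it is what allows them to use the level sets of $V$. We remove both restrictions.

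We use instead the evolution of $\int VH$ under inverse mean curvature flow. That computation is due to Brendle, Hung, and Wang \cite{BHW}, and it was carried out for weak solutions in static vacuum manifolds in \cite{Wei, McC, HW}. Our main step is a divergence identity for the elliptic regularization of Huisken and Ilmanen. In this identity, curvature enters only through the spacetime Ricci tensor evaluated on a \emph{timelike} vector. No second derivatives have to be passed to the limit, so singularities of the flow play no role in any dimension.

The conjecture in \cite{YLC} contains a second inequality, which involves the surface gravity $\kappa$. By \eqref{eq:komar}, the strong energy condition gives $(n-2)\omega m\ge\int_{\partial M}\kappa$. Adding this to Theorem~\ref{thm:penrose}, we obtain that inequality as well.

\begin{corollary}
An asymptotically flat static black hole that satisfies the strong energy condition has
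\[
 n\,m\ge r_h^{\,n-2}+\frac1\omega\int_{\partial M}\kappa ,
\]
with equality only for Schwarzschild.
\end{corollary}

We do not prove the conjecture of \cite{YLC} in full. If the null energy condition holds but $m_->0$, our inequality retains the term $m_-$. An application to photon spheres is given in Section~\ref{sec:photon}.

\section{Proof of Theorem~\ref{thm:penrose}}

Throughout this section we assume the null energy condition, that is,
\[
 Q:=V\Ric-\nabla^2V+(\Delta V)g\ge0 .
\]
Mean curvature is $H=\Div\nu$, so round spheres have $H>0$ with respect to the outward normal. We fill in the horizon by a compact manifold, for instance a truncated and capped copy of $M$, and extend $g$ smoothly. Let $D$ be the interior of the filling and $\hat M=M\cup D$. For a bounded set $E\supset D$, put
\[
 \mathcal A(E)=\inf\{\Per(F): F\supset E,\ F\text{ bounded}\}.
\]
Fix $R$ so large that the coordinate spheres $S_r$ have $H>0$ for all $r\ge R-1$. These spheres are barriers, so the infimum is attained for $E\subset B_{R-1}$, and every minimizer lies in $B_{R-1}$. Let $c=\min_{S_R}H/V>0$.

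We first show that the horizon minimizes area. The following comparison argument goes back to Galloway \cite{Gal}; see also \cite{GM, HMM} for static potentials and \cite{BF} for $Q\ge0$.

\begin{lemma}\label{lem:compare}
Let $\Sigma$ be a nonempty compact subset of $B_{R-1}\cap\operatorname{int}M$. Suppose that $\Sigma$ is either a smooth closed hypersurface or a locally perimeter minimizing boundary. Then $H/V\ge c$ at some regular point of $\Sigma$, where the normal points into the unbounded component of $M\setminus\Sigma$.
\end{lemma}

\begin{proof}
The metric $\bar g=V^{-2}g$ is complete on $\operatorname{int}M$, because $V\le C\operatorname{dist}(\cdot,\partial M)$. Let $\gamma$ be a shortest $\bar g$-geodesic from $\Sigma$ to $S_R$. Denote its length by $\ell$ and its endpoints by $p\in\Sigma$ and $q\in S_R$. A small ball touches $\Sigma$ at $p$. In the minimizing case, every tangent cone at $p$ therefore lies in a half-space and is a hyperplane, so $p$ is regular.

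The $\bar g$-distances $d_1$ from $\Sigma$ and $d_2$ from $S_R$ are smooth near the interior points of $\gamma$. Orient their level sets by $\gamma'$, and let $H_1,H_2$ be their mean curvatures in $g$. At the midpoint $\gamma(\ell/2)$ the function $d_1+d_2$ attains its minimum $\ell$, and hence $H_1\ge H_2$ there. By Lemma~\ref{lem:mono}, both $H_1/V$ and $H_2/V$ are nonincreasing along $\gamma$. Thus $(H_1/V)(p)\ge (H_2/V)(q)\ge c$.
\end{proof}

\begin{lemma}\label{lem:outer}
We have $\mathcal A(D)=|\partial M|$, and $D$ is the only minimizer, up to sets of measure zero.
\end{lemma}

\begin{proof}
Let $F$ be a minimizer. By \cite[Theorem 1.3]{HI}, in every dimension $\partial F$ is $C^{1,1}$ near its contact set with $\partial M$. It is minimal off the contact set, and $\partial M$ is minimal. Hence $\partial F$ has $H=0$ almost everywhere near the contact set. By the strong maximum principle, each component of $\partial M$ is either disjoint from $\partial F$ or is a component of $\partial F$.

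It follows that $\partial F\setminus\partial M$ is a compact, locally perimeter minimizing boundary in $\operatorname{int}M$. It is empty by Lemma~\ref{lem:compare}. Since $M$ is connected and $F$ is bounded, $F=D$.
\end{proof}

The next lemma is the main computation. From now on $a=\frac{n-2}{n-1}$.

\begin{lemma}\label{lem:identity}
Let $\varepsilon>0$, and let $u$ be a smooth function on a domain in $M$. Set
\[
 W=\sqrt{|\nabla u|^2+\varepsilon^2},\qquad Z=\frac{\nabla u}{W},\qquad \theta=\frac{\varepsilon}{W},
\]
and suppose that $\Div Z=W$. Then the vector field
\[
 Y=V\nabla u-V\nabla_ZZ-\nabla V+Z(V)Z
\]
satisfies
\begin{align}
 \Div Y&\le aV|\nabla u|^2+2\langle\nabla u,\nabla V\rangle+(\Delta V)_-
 -\frac{2\varepsilon}{n-1}VZ(\theta)+\varepsilon^2V,\label{eq:div}\\
 \langle Y,\nabla u\rangle&=V|\nabla u|^2+\varepsilon VZ(\theta)-\varepsilon\theta Z(V).\label{eq:normal}
\end{align}
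If $u$ is constant on a hypersurface $\Sigma$ with unit normal $\nu$, then on $\Sigma$
\begin{equation}\label{eq:bdry}
 \langle Y,\nu\rangle=|Z|^2VH-\theta^2\partial_\nu V .
\end{equation}
\end{lemma}

\begin{proof}
Note that $|Z|^2=1-\theta^2$, $\nabla u=WZ$, and $W\theta=\varepsilon$. Using $\Div Z=W$, we have
\begin{align*}
 \Div(V\nabla u)&=WZ(V)+VZ(W)+VW^2,\\
 \Div(V\nabla_ZZ)&=V\big(\Ric(Z,Z)+\tr(\nabla Z\circ\nabla Z)+Z(W)\big)+\langle\nabla_ZZ,\nabla V\rangle,\\
 \Div(Z(V)Z)&=\nabla^2V(Z,Z)+\langle\nabla_ZZ,\nabla V\rangle+WZ(V).
\end{align*}
Therefore
\begin{equation}\label{eq:exact}
 \Div Y=V\big(W^2-\tr(\nabla Z\circ\nabla Z)\big)+2\langle\nabla u,\nabla V\rangle-\big(Q(Z,Z)+\theta^2\Delta V\big).
\end{equation}
By \eqref{eq:ricci}, the last bracket is $V$ times the spacetime Ricci curvature of the timelike vector $V^{-1}\partial_t+Z$. It is at least $-(\Delta V)_-$.

To estimate the first term, let $P=I-Z\otimes Z$, which is positive definite, and let
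\[
 B=W^{-1}P^{1/2}(\nabla^2u)P^{1/2}.
\]
Since $\nabla Z=W^{-1}P\,\nabla^2u$, the symmetric endomorphism $B$ has $\tr B=W$ and $|B|^2=\tr(\nabla Z\circ\nabla Z)$. Moreover, $P^{1/2}Z=\theta Z$ and $\nabla^2u(Z,Z)=Z(W)$. Hence
\[
 WB(Z,Z)=\theta^2Z(W)=-\varepsilon Z(\theta).
\]
We have $|P|^2=n-1+\theta^4$ and $\langle B,P\rangle=W-B(Z,Z)$. Expanding $|B-\frac{W}{n-1}P|^2\ge0$ gives
\[
 |B|^2\ge\frac{W^2}{n-1}+\frac{2\varepsilon}{n-1}Z(\theta)-\frac{\varepsilon^2\theta^2}{(n-1)^2}.
\]
Substituting into \eqref{eq:exact} and using $a+(n-1)^{-2}\le1$, we obtain \eqref{eq:div}.

Equation \eqref{eq:normal} follows from $\langle\nabla_ZZ,Z\rangle=-\theta Z(\theta)$. Finally, write $Z=z\nu$ on $\Sigma$. There $W=\Div Z=zH+\langle\nabla_\nu Z,\nu\rangle$, so that $\langle\nabla_ZZ,\nu\rangle=z(W-zH)$. Together with $\langle\nabla u,\nu\rangle=zW$, this gives \eqref{eq:bdry}.
\end{proof}

Integrating the lemma yields a Minkowski inequality.

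\begin{proposition}\label{prop:minkowski}
Let $E\supset D$ be a bounded open set with connected complement and smooth boundary $\Sigma$. Suppose that $\partial_\nu V\ge0$ on $\Sigma$, where $\nu$ is the outward normal. Then
\[
 \Big(\frac{\mathcal A(E)}{\omega}\Big)^{a}\le 2(m+m_-)+\frac1{(n-1)\omega}\int_\Sigma VH_+ .
\]
\end{proposition}

\begin{proof}
Let $\Omega=\hat M\setminus E$, and let $u$, $u_i$, $\varepsilon_i$, $A_0$ be given by Theorem~\ref{thm:HI}. Fix a smooth function $\eta\ge0$ supported in $(1,2)$ with $\int\eta=1$. For $T>0$ define
\[
 \eta_T(t)=T^{-1}\eta(t/T),\qquad f(t)=e^{-at}\int_t^\infty\eta_T,\qquad F(t)=\int_t^\infty f .
\]
Then $f\ge0$, $f(0)=1$, $f=0$ on $[2T,\infty)$, and $-f'-af=e^{-at}\eta_T$. We will estimate
\[
 I_T=\int_\Omega e^{-au}\eta_T(u)\,V|\nabla u|^2
\]
from above and below.

\emph{Upper bound.} Let $K\subset\Omega$ be the region between $\Sigma$ and a coordinate sphere on and outside of which $u>2T+1$. For large $i$, the functions $f(u_i)$ and $F(u_i)$ vanish near that sphere. Apply Lemma~\ref{lem:identity} to $u_i$, and integrate $\Div(f(u_i)Y)$ over $K$. By \eqref{eq:bdry}, $\langle Y,\nu\rangle\le VH_+$ on $\Sigma$. Thus
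\[
 -\int_Kf'(u_i)\langle Y,\nabla u_i\rangle\le\int_Kf(u_i)\Div Y+\int_\Sigma VH_+ .
\]
We now insert \eqref{eq:div} and \eqref{eq:normal}. The terms that contain $Z(\theta)$ are multiples of $\varepsilon_i\int_Kh(u_i)VZ(\theta)$, with $h=f$ or $h=f'$. They are $O(\varepsilon_i)$ by integration by parts, because $0<\theta\le1$, $|Z|\le1$, and
\[
 \Div\big(h(u_i)VZ\big)=h'(u_i)VZ(u_i)+h(u_i)\big(Z(V)+VW\big)
\]
is bounded on $K$ independently of $i$. The other terms that carry a factor $\varepsilon_i$ are clearly $O(\varepsilon_i)$.

On $K$, $u_i\to u$ uniformly and $\nabla u_i\rightharpoonup\nabla u$ weakly in $L^2$. By lower semicontinuity,
\begin{equation}\label{eq:limit}
 I_T\le\int_\Sigma VH_++2\int_\Omega f(u)\langle\nabla u,\nabla V\rangle+\int_\Omega f(u)(\Delta V)_- .
\end{equation}
By \eqref{eq:komar}, $\int_\Sigma\partial_\nu V=(n-2)\omega m-\int_\Omega\Delta V$. Since $f(u)\nabla u=-\nabla F(u)$, integration by parts gives
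\[
 \int_\Omega f(u)\langle\nabla u,\nabla V\rangle=(n-2)\omega m\,F(0)-\int_\Omega\big(F(0)-F(u)\big)\Delta V .
\]
Because $u\ge0$ and $f(t)\le e^{-at}$, we have $F(0)-F(u)\ge0$ and
\[
 2\big(F(0)-F(u)\big)+f(u)\le\frac2a(1-e^{-au})+e^{-au}\le\frac2a .
\]
Also $F(0)\to1/a$ as $T\to\infty$, and $(n-2)/a=n-1$. Hence \eqref{eq:limit} implies
\begin{equation}\label{eq:upper}
 \limsup_{T\to\infty}I_T\le\int_\Sigma VH_++2(n-1)\omega\,(m+m_-).
\end{equation}

\emph{Lower bound.} Define $r(t)$ by $\omega r(t)^{n-1}=e^tA_0$. This is the perimeter of $E_t=E\cup\{u<t\}$. The sets $E_t$ exhaust $\hat M$, and $g$ tends to the Euclidean metric at infinity. The Euclidean isoperimetric inequality therefore shows that the volume $v(t)$ of $E_t\setminus E$ satisfies
\[
 v(t)\le(1+o(1))\,\frac{\omega}{n}\,r(t)^n\qquad\text{as }t\to\infty .
\]
Since $r'=r/(n-1)$ and $\int|\eta_T'|=O(1/T)$, it follows that
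\[
 \int_\Omega\eta_T(u)\,r(u)^{-n}=-\int_0^\infty(\eta_Tr^{-n})'\,v\,dt
 \le\int_0^\infty\Big(\frac{n}{n-1}\eta_T+|\eta_T'|\Big)r^{-n}v\,dt\le\frac{\omega}{n-1}+o(1)
\]
as $T\to\infty$. By the coarea formula,
\[
 \int_\Omega\eta_T(u)\,r(u)^{1-n}|\nabla u|=\omega .
\]
Now use $|\nabla u|^2\ge2\lambda|\nabla u|-\lambda^2$ with $\lambda=(n-1)/r(u)$. We obtain
\[
 \int_\Omega\eta_T(u)\,r(u)^{2-n}|\nabla u|^2\ge 2(n-1)\omega-(n-1)\omega-o(1).
\]
Finally, $e^{-at}=(A_0/\omega)^a\,r(t)^{2-n}$, and $\inf_{\{u\ge T\}}V\to1$. Thus
\[
 \liminf_{T\to\infty}I_T\ge(n-1)\omega\,(A_0/\omega)^a .
\]
Since $A_0\ge\mathcal A(E)$, the proposition follows from \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:penrose}]
Apply Proposition~\ref{prop:minkowski} with $E=D$. On $\partial M$ we have $V=0$ and $\partial_\nu V>0$. By Lemma~\ref{lem:outer}, $(\mathcal A(D)/\omega)^a=r_h^{\,n-2}$.
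\end{proof}

\section{Proof of Theorem~\ref{thm:rigidity}}

We avoid the regularity theory of the weak flow. Instead, we apply Proposition~\ref{prop:minkowski} to small perturbations of the horizon, which determines the surface gravity of every component.

Let $\Sigma_1,\dots,\Sigma_k$ be the components of $\partial M$, with surface gravities $\kappa_1,\dots,\kappa_k$. Let $\lambda_j$ be the first eigenvalue of $-\Delta_{\Sigma_j}-\Ric(\nu,\nu)$, and let $\phi_j>0$ be an eigenfunction with $\int_{\Sigma_j}\phi_j^2=1$. Denote by $\Sigma_j^s$ the normal graph of $s\phi_j$ over $\Sigma_j$. Denote by $E_j^s$ the open set obtained by adding to $D$ the collar between $\Sigma_j$ and $\Sigma_j^s$. Since $\Sigma_j$ is totally geodesic,
\begin{equation}\label{eq:expand}
 H=s\lambda_j\phi_j+O(s^2),\qquad V=s\kappa_j\phi_j+O(s^2)\quad\text{on }\Sigma_j^s,
 \qquad |\Sigma_j^s|=|\Sigma_j|+\tfrac12\lambda_js^2+O(s^3).
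\end{equation}

\begin{lemma}\label{lem:collar}
Assume the null energy condition. Then $\lambda_j>0$ for every $j$, and $\mathcal A(E_j^s)=|\partial E_j^s|$ for all small $s>0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:compare} to $\Sigma_j^s$ and let $s\to0$. By \eqref{eq:expand}, $\lambda_j\ge c\kappa_j>0$. Hence, for some $s_0>0$, the hypersurfaces $\Sigma_l^s$ with $0\le s\le s_0$ and $1\le l\le k$ foliate a collar $C$ of $\partial M$, and they have $H\ge0$. Their unit normal field $X$ satisfies $\Div X\ge0$ in $C$.

Let $F_s$ be a minimizer for $\mathcal A(E_j^s)$. Then $\Per(F_s)\le|\partial M|+O(s^2)$. By compactness and the uniqueness in Lemma~\ref{lem:outer}, $F_s\to D$ in $L^1$ as $s\to0$. Away from $E_j^s$, the set $F_s$ is locally perimeter minimizing. The lower volume density bound then shows that $F_s\subset D\cup C$ for small $s$. By the divergence theorem,
\[
 \Per(F_s)\ge|\partial E_j^s|+\int_{F_s\setminus E_j^s}\Div X\ge|\partial E_j^s|. \qedhere
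\]
\end{proof}

\begin{proposition}\label{prop:harmonic}
Assume the strong energy condition and $2m=r_h^{\,n-2}$. Then $\Delta V=0$, and $\kappa_j=\frac{n-2}{2r_h}$ for every $j$.
\end{proposition}

\begin{proof}
For small $s$, we have $\partial_\nu V>0$ and $H\ge0$ on $\partial E_j^s$. Proposition~\ref{prop:minkowski}, Lemma~\ref{lem:collar}, and \eqref{eq:expand} give
\[
 r_h^{\,n-2}+\frac{a\lambda_j}{2\omega r_h}\,s^2\le 2m+\frac{\kappa_j\lambda_j}{(n-1)\omega}\,s^2+O(s^3).
\]
Since $\lambda_j>0$, it follows that $\kappa_j\ge\frac{n-2}{2r_h}$. By \eqref{eq:komar},
\[
 (n-2)\omega m=\sum_j\kappa_j|\Sigma_j|+\int_M\Delta V\ge\frac{n-2}{2r_h}\,\omega r_h^{\,n-1}=(n-2)\omega m .
\]
So equality holds throughout, and the claim follows from $\Delta V\ge0$.
\end{proof}

The remaining step uses the cylindrical conformal change of Agostiniani and Mazzieri \cite{AM}, as in \cite{AMO}. We give the argument because $\partial M$ is not yet known to be connected.

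\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
The Schwarzschild exterior satisfies the equality. Conversely, suppose that $2m=r_h^{\,n-2}$. By Proposition~\ref{prop:harmonic}, $V$ is harmonic. Hence $0\le V<1$, and the standard expansion of harmonic functions (see \cite{Bar}) gives
\begin{equation}\label{eq:asymp}
 V=1-m|x|^{2-n}+o_2(|x|^{2-n}).
\end{equation}
Let
\[
 \tilde g=(1-V^2)^{\frac2{n-2}}g,\qquad \varphi=\log\frac{1+V}{1-V},\qquad
 h=|\tilde\nabla\varphi|^2_{\tilde g}=4|\nabla V|^2(1-V^2)^{-\frac{2(n-1)}{n-2}} .
\]
The formulas for a conformal change give $\tilde\Delta\varphi=0$ and
\[
 \Ric_{\tilde g}-\coth\varphi\,\tilde\nabla^2\varphi+\frac{d\varphi\otimes d\varphi-h\tilde g}{n-2}=\frac QV\ge0 .
\]
The third term vanishes on $(\tilde\nabla\varphi,\tilde\nabla\varphi)$. Hence, by Bochner's formula,
\[
 \tilde\Delta h-\coth\varphi\,\langle\tilde\nabla\varphi,\tilde\nabla h\rangle_{\tilde g}\ge2|\tilde\nabla^2\varphi|^2_{\tilde g}.
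\]
Since $V=\tanh(\varphi/2)$, we have $dV/d\varphi-1=-V\coth\varphi$. Therefore
\begin{equation}\label{eq:bochner}
 \Div_{\tilde g}\big(V\tilde\nabla h-h\tilde\nabla\varphi\big)\ge2V|\tilde\nabla^2\varphi|_{\tilde g}^2 .
\end{equation}

Put $h_0=(n-2)^2r_h^{-2}$. By Proposition~\ref{prop:harmonic}, $h=h_0$ on all of $\partial M$. By \eqref{eq:asymp} and $2m=r_h^{\,n-2}$, the metric $\tilde g$ is asymptotic to the round cylinder $r_h^2|x|^{-2}\delta$, with $h\to h_0$ and $|\tilde\nabla h|_{\tilde g}\to0$ at infinity. The field $\tilde\nabla\varphi$ has the same flux through $\partial M$ as through every large sphere. When we integrate \eqref{eq:bochner} over $M$, the boundary terms therefore cancel, and we conclude that $\tilde\nabla^2\varphi=0$.

Thus $(M,\tilde g)$ is the product $[0,\infty)\times\partial M$, with $\tilde g=h_0^{-1}d\varphi^2+g|_{\partial M}$. All level sets of $\varphi$ are isometric, and by \eqref{eq:asymp} they converge to the round sphere of radius $r_h$. So $\partial M$ is that sphere. In terms of $r=r_h\cosh^{2/(n-2)}(\varphi/2)$, we find
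\[
 V^2=1-\frac{2m}{r^{n-2}},\qquad g=V^{-2}dr^2+r^2g_{S^{n-1}} . \qedhere
\]
\end{proof}

\section{Applications}

\subsection{Black holes with scalar hair}\label{sec:matter}
Consider a time-independent map $\phi$ into a Riemannian manifold, with potential $\mathcal U$, minimally coupled to gravity. In suitable units, the spacetime metric $\mathbf g$ satisfies
\[
 \Ric_{\mathbf g}=\langle d\phi,d\phi\rangle+\frac{2}{n-1}\,\mathcal U(\phi)\,\mathbf g .
\]
By \eqref{eq:ricci}, this means
\[
 Q=V\langle d\phi,d\phi\rangle,\qquad \Delta V=-\frac{2}{n-1}\,\mathcal U(\phi)V,\qquad R_g=|d\phi|^2+2\,\mathcal U(\phi).
\]
The null energy condition always holds, and Theorems~\ref{thm:penrose} and~\ref{thm:rigidity} give the following statement.

\begin{corollary}
Every asymptotically flat static black hole of this theory satisfies
\[
 m+\frac{2}{(n-1)(n-2)\omega}\int_MV\,\mathcal U(\phi)_+\ \ge\ \tfrac12\,r_h^{\,n-2}.
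\]
If $\mathcal U(\phi)\le0$ on $M$, then $m\ge\frac12r_h^{\,n-2}$, with equality only for Schwarzschild.
\end{corollary}

For a spherically symmetric solution, $d\phi=0$ on the horizon. So $R_g<0$ there whenever the potential is negative there. The corollary remains true if Maxwell or Yang--Mills fields are added, since their contribution to $\Ric_{\mathbf g}$ is nonnegative on causal vectors.

\subsection{The area of photon spheres}\label{sec:photon}
A hypersurface $\Sigma$ is a static photon surface when it is totally geodesic in the optical metric $V^{-2}g$. Hod \cite{Hod} proved the bound $r\le3m$ for the innermost photon sphere of a spherically symmetric black hole, under different energy conditions. The following version needs no symmetry, and it only requires $\Sigma$ to be minimal in the optical metric.

\begin{theorem}
Let $(M^n,g,V)$ be an asymptotically flat static black hole that satisfies the strong energy condition. Let $\Sigma=\partial E\subset\operatorname{int}M$ be a smooth closed hypersurface that encloses the horizon and is outward minimizing, that is, $\mathcal A(E)=|\Sigma|$. If $\Sigma$ is minimal in $V^{-2}g$, then
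\[
 \Big(\frac{|\Sigma|}{\omega}\Big)^{\frac{n-2}{n-1}}\le n\,m .
\]
For $n=3$ this reads $|\Sigma|\le36\pi m^2$. The Schwarzschild photon sphere attains the bound.
\end{theorem}

\begin{proof}
Since $\Sigma$ is outward minimizing, it has $H\ge0$ and the complement of $E$ is connected. Minimality in $V^{-2}g$ means that $VH=(n-1)\partial_\nu V$, so $\partial_\nu V\ge0$. By \eqref{eq:komar} and $\Delta V\ge0$,
\[
 \frac1{(n-1)\omega}\int_\Sigma VH=\frac1\omega\int_\Sigma\partial_\nu V\le(n-2)m .
\]
Now apply Proposition~\ref{prop:minkowski}.
\end{proof}

\appendix
\section{Static black holes}\label{app:static}

Let $n\ge3$. An \emph{asymptotically flat static black hole} is a connected smooth Riemannian manifold $(M^n,g)$ with nonempty compact boundary, together with a smooth function $V$, such that the following hold.
\begin{enumerate}
\item Outside a compact set, $M$ is diffeomorphic to the exterior of a ball in $\mathbb R^n$. In this chart, $g_{ij}-\delta_{ij}$ and $V-1$ are $O_2(|x|^{-\tau})$ for some $\tau>\frac{n-2}2$. Moreover, $\Delta V\in L^1(M)$.
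\item $V>0$ in the interior of $M$. On $\partial M$, we have $V=0$, $\nabla V\ne0$, and $\nabla^2V=0$.
\end{enumerate}
The condition on $\nabla^2V$ holds whenever the spacetime Ricci tensor is bounded in a static orthonormal frame. It implies that $\partial M$ is totally geodesic and that the surface gravity $\kappa=|\nabla V|$ is constant on each component. We write $S_r$ for a coordinate sphere and $B_r$ for the compact region of $\hat M$ that it bounds.

For $\mathbf g=-V^2dt^2+g$ and a vector $Z$ tangent to $M$, the warped product formulas give
\begin{equation}\label{eq:ricci}
 V\Ric_{\mathbf g}\big(V^{-1}\partial_t+Z,\,V^{-1}\partial_t+Z\big)=Q(Z,Z)+(1-|Z|^2)\Delta V .
\end{equation}
The \emph{null energy condition} requires $\Ric_{\mathbf g}\ge0$ on null vectors, and it is equivalent to $Q\ge0$. The \emph{strong energy condition} requires $\Ric_{\mathbf g}\ge0$ on timelike vectors, and it is equivalent to $Q\ge0$ and $\Delta V\ge0$.

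The mass is defined by
\begin{equation}\label{eq:komar}
 (n-2)\omega\,m=\lim_{r\to\infty}\int_{S_r}\partial_\nu V=\int_{\partial M}\kappa+\int_M\Delta V .
\end{equation}
This is the Komar mass. It equals the ADM mass under the usual assumption on the decay of matter, $\Ric_{\mathbf g}=O(|x|^{-n-\delta})$ with $\delta>0$. Indeed, the ADM mass is
\[
 -\frac1{(n-1)(n-2)\omega}\lim_{r\to\infty}\int_{S_r}\big(\Ric-\tfrac12R_gg\big)(x,\nu);
\]
see \cite{MT}. Under that assumption, $\Ric-V^{-1}\nabla^2V$, $R_g$, and $\Delta V$ are all $O(|x|^{-n-\delta})$. The integral is therefore $\int_{S_r}r\,\partial_r^2V+o(1)=-(n-1)\int_{S_r}\partial_\nu V+o(1)$.

\begin{lemmaA}[{\cite[Lemma 3]{Gal}, \cite[Proposition 3.2]{Bre}}]\label{lem:mono}
Let $\Sigma_t$ be a smooth family of hypersurfaces moving with velocity $V\nu$, and let $A$ be their second fundamental form. Then
\[
 \partial_t\Big(\frac HV\Big)=-|A|^2-\frac{Q(\nu,\nu)}V .
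\]
\end{lemmaA}

\begin{proof}
We have $\partial_tH=-\Delta_{\Sigma_t}V-(|A|^2+\Ric(\nu,\nu))V$ and $\partial_tV=V\partial_\nu V$. Combine these with $Q(\nu,\nu)=V\Ric(\nu,\nu)+\Delta_{\Sigma_t}V+H\partial_\nu V$.
\end{proof}

\section{Weak inverse mean curvature flow}

We use the following results of Huisken and Ilmanen. They hold in every dimension. The proper subsolution that they require is a small positive multiple of $\log|x|$.

\begin{theoremA}[{\cite[Theorem 3.1 and its proof, Lemmas 3.4, 3.5, 5.6]{HI}}]\label{thm:HI}
Let $\hat M$ be a complete asymptotically flat manifold with one end. Let $E$ be a nonempty bounded open set with smooth boundary and connected complement. Then there is a proper, locally Lipschitz function $u\ge0$ on $\hat M\setminus E$, vanishing on $\partial E$, with the following properties.
\begin{enumerate}
\item There is a constant $A_0$ such that $\Per(E\cup\{u<t\})=e^tA_0$ for all $t>0$.
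\item There are numbers $\varepsilon_i\to0$ and functions $u_i$, defined on an exhaustion of $\hat M\setminus E$ and smooth up to $\partial E$, such that
\[
 \Div\frac{\nabla u_i}{\sqrt{|\nabla u_i|^2+\varepsilon_i^2}}=\sqrt{|\nabla u_i|^2+\varepsilon_i^2},\qquad u_i=0\ \text{ on }\partial E .
\]
On each compact subset of $\hat M\setminus E$, the gradients $\nabla u_i$ are uniformly bounded and $u_i\to u$ uniformly.
\end{enumerate}
\end{theoremA}

Letting $t\to0$ in (1) shows that $A_0\ge\mathcal A(E)$.

\end{document}
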